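\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfr}{{\boldsymbol{r}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
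\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}

\title{Global Symplectic Groupoids for Cluster Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global symplectic groupoids over cluster varieties of type $\cA$ and $\cX$, ordinary or generalized, and over every smooth variety that agrees in codimension one with their toric partial compactifications. This includes the whole smooth locus of the spectrum of a finitely generated upper cluster algebra with a compatible Poisson structure, whether or not the frozen variables are inverted. For rational brackets the groupoid is an algebraic space. The main tool is a general theorem extending algebraic symplectic groupoids across codimension two.

We also determine the source-simply-connected groupoids of the complex cluster varieties, and we exhibit a smooth affine partially compactified cluster variety that has no Hausdorff symplectic groupoid.
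\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to integrate the Poisson structures of cluster varieties globally. A symplectic groupoid is the first ingredient in Weinstein's approach to quantization \cite{Wei87}, and in general there are obstructions to its existence \cite{CF04}. We show that it always exists in the cluster setting, and that it is algebraic when the bracket has rational coefficients.

The cluster $\cA$-varieties arise from the cluster algebras of Fomin and Zelevinsky \cite{FZ02} and carry the Poisson structures of Gekhtman, Shapiro and Vainshtein \cite{GSV03}. The cluster $\cX$-varieties and their canonical Poisson structures are due to Fock and Goncharov \cite{FG09a}. Both are unions of tori, and both have generalized versions \cite{CS14}. The varieties met in practice, such as spectra of upper cluster algebras, are usually larger than the union of their cluster tori. They contain deep points, which lie in no torus \cite{CGSS}, and boundary divisors, which may be singular and need not cross normally.

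Fock and Goncharov \cite{FG09b} introduced the symplectic double of an $\cX$-variety, whose groupoid structure is described on seed tori. The work closest to ours is that of Li and Rupel \cite{LR}. They constructed groupoids over each chart of a generalized $\cA$- or $\cX$-variety, lifted the mutations to them, and glued. Over the positive reals all charts coincide, and this solves the problem. Over $\CC$ two difficulties remain. First, the glued space contains only arrows whose two ends lie in a common chart, so it is not closed under multiplication. For example, the cluster surface $xx'=1+y$ is connected and symplectic, but no chart contains both $(x,x')=(1,0)$ and $(0,1)$. Second, the gluing formulas involve logarithms, roots and integrals which have monodromy; see Remark~\ref{rem:monodromy}.

Global results are known in several special cases. Lu, Mouquin and Yu \cite{LMY} constructed algebraic symplectic groupoids over generalized Schubert cells by Lie theory. Blow-up constructions apply to log symplectic manifolds with smooth degeneracy locus \cite{GL14} and to Poisson surfaces \cite{Mad26}. In the smooth category, Debord's theorem \cite{Deb01} integrates every generically nondegenerate Poisson structure, and integrability passes to free and proper quotients \cite{FOR09}. These last two results do not address algebraicity. We describe our results in the order in which they are proved.

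In Section~\ref{sec:extension} we prove an extension theorem for an arbitrary smooth Poisson variety $M$ (Theorem~\ref{thm:extension}). If $M$ is covered outside codimension two by the bases of affine symplectic groupoids that agree generically with one source-connected groupoid, then all of $M$ has an algebraic symplectic groupoid. The gluing in the proof is modelled on Weil's theorem on birational group laws \cite{Wei55} and on the holonomy groupoids of \cite{Deb01,AS09}. Artin approximation carries it across codimension two.

In Section~\ref{sec:local} we construct the local groupoids. They are variants of the symplectic double and of the blow-up groupoid of \cite{LR}, in which the acting torus is replaced by the units of the algebras $\CC[u]/(Z_k)$, where the $Z_k$ are the exchange polynomials. With this change, a mutation lifts to conjugation by an \emph{algebraic} Lagrangian bisection.

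Section~\ref{sec:global} contains the main result (Theorems~\ref{thm:main} and~\ref{thm:complex}): \emph{every smooth variety that agrees in codimension one with toric partial compactifications of the cluster charts is integrable, and it has an algebraic symplectic groupoid if the bracket is rational.} This covers the real and complex cluster varieties of \cite{LR} and their completions. It also covers the entire smooth locus of the spectrum of a finitely generated upper cluster algebra with a compatible bracket, including its deep points and its boundary.

In Section~\ref{sec:topology} we compute the source-simply-connected groupoids of the complex cluster varieties (Theorem~\ref{thm:ssc}). For an $\cX$-variety without isolated vertices, this groupoid is algebraic. We then show that our groupoid is Hausdorff when the base is Hausdorff and every symplectic leaf meets a chart. The condition on leaves cannot be dropped: Theorem~\ref{thm:example} gives a smooth affine example with no Hausdorff symplectic groupoid at all.
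\bigskip

The following conventions are in force throughout.
\begin{itemize}
\item Schemes are locally of finite type over $\CC$ and need not be separated, since $\cX$-varieties often are not. A \emph{variety} is an integral separated scheme of finite type. Manifolds need not be Hausdorff.
\item We write $\CC_\times=\CC\setminus\{0\}$, $[a]_+=\max(a,0)$, and $x^b=\prod_i x_i^{b_i}$ for $b\in\ZZ^m$.
\item The Hamiltonian vector field of $f$ is $X_f=\{f,\cdot\}$. On a symplectic manifold, $\iota_{X_f}\omega=df$.
\item A groupoid $G\rra M$ has source $\alpha$ and target $\beta$, and $gh$ is defined when $\alpha(g)=\beta(h)$. We put $G_x=\alpha^{-1}(x)$ and $G|_U=\alpha^{-1}(U)\cap\beta^{-1}(U)$. The components of the $G_x$ that contain the units $\mathtt{1}_x$ form the subgroupoid $G^0$.
\end{itemize}

\section{Algebraic symplectic groupoids and their extension}
\label{sec:extension}

We first fix the meaning of the word algebraic.

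\begin{definition}
Let $M$ be a smooth Poisson scheme. An \emph{algebraic symplectic groupoid} over $M$ is a groupoid $G\rra M$ in locally separated algebraic spaces, with smooth source and target, together with an algebraic symplectic form $\omega$. We require that $\alpha$ is Poisson and that multiplication pulls $\omega$ back to $\pr_1^*\omega+\pr_2^*\omega$. The groupoid is \emph{affine} if $G$ and $M$ are affine varieties.
\end{definition}

A locally separated algebraic space is the quotient of a scheme $W$ by an \'etale equivalence relation that is locally closed in $W\times W$. The complex points of $G$ therefore form a holomorphic symplectic groupoid. In any symplectic groupoid, $\beta$ is anti-Poisson and the fibers of $\alpha$ and $\beta$ are symplectically orthogonal.

For the rest of this section, $M$ is a smooth irreducible Poisson scheme of dimension $N\ge1$, and $\Gamma$ is a source-connected affine symplectic groupoid over a dense open subset of $M$. An algebraic symplectic groupoid $H$ over a dense open subset of $M$ is \emph{adapted} if $H$ is a variety and is isomorphic to $\Gamma$ over some smaller dense open subset.

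\begin{theorem}\label{thm:extension}
Suppose that every prime divisor of $M$ meets the base of an adapted affine groupoid. Then there is a source-connected algebraic symplectic groupoid $G\rra M$ with the following properties:
\begin{enumerate}
\item $G|_U\cong H^0$ for every adapted groupoid $H\rra U$;
\item $G=V^{-1}V$ for every Zariski open neighborhood $V\subset G$ of the units;
\item $G$ is of finite type, respectively second countable, if $M$ is.
\end{enumerate}
\end{theorem}

We build $G$ out of all of its possible \'etale charts.

\begin{definition}
A \emph{patch} is a smooth symplectic variety $(W,\omega)$ of dimension $2N$, with smooth morphisms $\alpha,\beta:W\to M$ and a rational symplectic map $\phi:W\dashrightarrow\Gamma$ commuting with $\alpha$ and $\beta$. A \emph{transition} from $w\in W$ to $w'\in W'$ is a germ of biholomorphism $(W,w)\to(W',w')$ commuting with $\alpha$, $\beta$ and the meromorphic maps $\phi$. We write $w\sim w'$ if a transition exists.
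\end{definition}

Since $\phi$ is symplectic, it is \'etale where it is defined, and points with the same image under $\phi$ are equivalent. By density, transitions are symplectic, $\alpha$ is Poisson, $\beta$ is anti-Poisson, and their fibers are orthogonal. Thus, for local coordinates $f_1,\dots,f_N$ on $M$, the fields $X_{\beta^*f_a}$ form a frame of $\ker d\alpha$ and the fields $X_{\alpha^*f_a}$ form a frame of $\ker d\beta$.

\begin{lemma}\label{lem:injective}
An equivalence class meets a patch $W$ in at most $\deg\phi$ points. Every $w\in W$ has an analytic neighborhood in which no two distinct points are equivalent.
\end{lemma}
\begin{proof}
Put $\nu=\deg\phi$. Given $\nu+1$ distinct equivalent points, move one of them to a nearby general position and move the others by the transitions. This produces $\nu+1$ points in a general fiber of $\phi$, which is impossible.

Take coordinates $f_a$ near $\beta(w)$. For $p\in\CC^N$ let $e_p$ be the time-one flow of $X_p=\sum p_aX_{\beta^*f_a}$. By the inverse function theorem there are $\delta>0$ and a neighborhood $V$ of $w$ with the following properties. For $w_1\in V$, the map $p\mapsto e_p(w_1)$ is defined and injective on $|p|<(\nu+1)\delta$. Moreover, every $w_2\in V$ with $\alpha(w_2)=\alpha(w_1)$ equals $e_p(w_1)$ for some $|p|<\delta$.

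Let $\psi$ be a transition from $w_1$ to such a point $w_2=e_p(w_1)$. It preserves $X_p$. Hence the germs $e_{sp}\circ\psi\circ e_{-sp}$, for $0\le s\le\nu-1$, form an analytic continuation of $\psi$ along the path $e_{sp}(w_1)$. By the identity theorem they are all transitions. Therefore
\[w_1\sim e_p(w_1)\sim\cdots\sim e_{\nu p}(w_1),\]
and the first assertion forces $p=0$.
\end{proof}

Let $\hG$ be the quotient by $\sim$ of the disjoint union of all patches, one from each isomorphism class. By Lemma~\ref{lem:injective} it is a complex manifold and each map $W\to\hG$ is a local biholomorphism. It inherits $\omega$, $\alpha$, $\beta$ and the meromorphic map $\phi$.

\begin{lemma}\label{lem:rigid}
Let $\psi:X\to\hG$ be a holomorphic submersion.
\begin{enumerate}
\item Among holomorphic submersions, $\psi$ is determined by $\alpha\psi$, $\beta\psi$ and $\phi\psi$.
\item Suppose that $X$ is a smooth variety, $\alpha\psi$ and $\beta\psi$ are morphisms, and $\phi\psi$ is rational. Then for each patch $W$, the set $X\times_{\hG}W$ is Zariski locally closed in $X\times W$ and \'etale over $X$.
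\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\psi'$ be a second submersion with the same three composites. The subbundles $\ker d\psi$ and $\ker d\psi'$ equal $\ker d(\phi\psi)$ on a dense set, so they coincide. Locally, therefore, $\psi'=\theta\psi$ for a germ of biholomorphism $\theta$. Read in patches, $\theta$ is a transition, so $\psi'=\psi$.

(2) Let $C_0\subset X\times W$ be the set where $\phi\psi(x)$ and $\phi(w)$ are defined and equal. It is \'etale over $X$. Let $C$ be its closure, which is the same in the Zariski and the analytic topology. Let $C_1\subset C$ be the set of points at which $C\to X$ is \'etale, $C\to W$ is smooth, $\alpha\psi(x)=\alpha(w)$ and $\beta\psi(x)=\beta(w)$. The last two conditions are locally closed and hold on a dense set, so $C_1$ is Zariski open in $C$. By (1), $C_1\subset X\times_{\hG}W$.

Conversely, let $(x,w)\in X\times_{\hG}W$, and let $\tilde\psi:(X,x)\to(W,w)$ be the local lift of $\psi$. Its graph lies in $C$. If $(x',w')\in C_0$ is close to $(x,w)$ and $\phi$ is defined at $\tilde\psi(x')$, then $w'\sim\tilde\psi(x')$, so $w'=\tilde\psi(x')$ by Lemma~\ref{lem:injective}. Such points are dense in $C$ near $(x,w)$. So $C$ coincides there with the graph of $\tilde\psi$, and $(x,w)\in C_1$.
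\end{proof}

Taking $X$ to be a patch, we see that $\sim$ is a locally closed \'etale equivalence relation. Thus $\hG$ is a locally separated algebraic space, and every $\psi$ as in Lemma~\ref{lem:rigid}(2) is a morphism.

\begin{proposition}\label{prop:groupoid}
The space $\hG$ is an algebraic symplectic groupoid over the open set $\alpha(\hG)\subset M$.
\end{proposition}
\begin{proof}
Let $W_1,W_2$ be patches and let $(w_1,w_2)\in X=W_1\,{}_\alpha\!\times_\beta W_2$. The submanifold $X\subset W_1\times W_2$ is cut out locally by the functions $\alpha^*f_a-\beta^*f_a$. It is therefore coisotropic, and its characteristic distribution is spanned by the fields $(X_{\alpha^*f_a},-X_{\beta^*f_a})$. The three maps
\begin{equation}\label{eq:three}
\alpha\circ\pr_2,\qquad \beta\circ\pr_1,\qquad (\phi\circ\pr_1)\cdot(\phi\circ\pr_2)
\end{equation}
are constant along the characteristics. For the third this holds because it is generically a submersion that pulls $\omega$ back to $\pr_1^*\omega+\pr_2^*\omega$.

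Choose a smooth $N$-dimensional subvariety $P\subset W_1$ through $w_1$ that meets the domain of $\phi$ and on which $\alpha$ and $\beta$ are \'etale. A general linear subspace in \'etale coordinates centered at $w_1$ gives one. Then $W_3=P\,{}_\alpha\!\times_\beta W_2$ is a transversal to the characteristics, so it is symplectic. Its component through $(w_1,w_2)$, with the maps \eqref{eq:three}, is a patch. Projection to $W_3$ along the characteristics gives, near $(w_1,w_2)$, a submersion $X\to\hG$ whose composites with $\alpha,\beta,\phi$ are \eqref{eq:three}.

By Lemma~\ref{lem:rigid} these submersions glue to an algebraic and associative multiplication on $\hG$. The form $\omega$ is multiplicative by density. Define inversion by sending a patch to the same variety with the form $-\omega$, with $\alpha$ and $\beta$ exchanged, and with $\phi$ followed by the inversion of $\Gamma$. This involution reverses products, again by Lemma~\ref{lem:rigid}.

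Let $g\in\hG$. In the patch $W_3$ that computes $g^{-1}g$, this element is represented by a point of the diagonal copy $O$ of $P$. On $O$ the maps $\alpha$ and $\beta$ are equal and \'etale, and $\phi$ is generically defined with values in the units. So we may use $O$ in the role of $P$ to multiply with any patch $W_2$, and the projection $O\,{}_\alpha\!\times_\beta W_2\to W_2$ is locally a transition. Hence $g^{-1}g$ is a left unit at $\alpha(g)$. Being its own inverse, it is also a right unit. The unit map is algebraic because its composite with the smooth map $\alpha$ is $g\mapsto g^{-1}g$.
\end{proof}

We need the following form of Artin approximation \cite[Theorem 1.10]{Art69}. Let $x$ be a point of a variety $X$. If a finite system of polynomial equations over $\cO(X)$ has a solution in the completed local ring at $x$, then it has a solution on some \'etale neighborhood of $x$.

\begin{proposition}\label{prop:hartogs}
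Under the hypothesis of Theorem~\ref{thm:extension}, $\alpha(\hG)=M$.
\end{proposition}
\begin{proof}
Fix $x\in M$. We may assume that $M$ is affine with \'etale coordinates $f_1,\dots,f_N$. Finitely many adapted groupoids, obtained by restricting affine ones, cover $M$ outside codimension two. Choose a nonzero $h_0\in\cO(M)$ such that all of them are defined and identified with $\Gamma$ over $U_0=\{h_0\ne0\}$, and put $H_0=\Gamma|_{U_0}$. For each component of $\{h_0=0\}$, restrict one of them to a principal open set $U_i=\{h_i\neq0\}$ that meets this component and no other. We obtain finitely many affine groupoids $H_i\rra U_i$. The complement of $\bigcup U_i$ has codimension at least two, and $U_i\cap U_j\subset U_0$ for $i\ne j$.

Put $\tilde h_i=\alpha^*h_i\cdot\beta^*h_i$ and $R=\bigcap_i\cO(H_i)\subset\CC(\Gamma)$. Since $\cO(H_i)[\tilde h_j^{-1}]=\cO(H_j)[\tilde h_i^{-1}]$, we have $R[\tilde h_i^{-1}]=\cO(H_i)$. Choose a finitely generated subalgebra $R'=\CC[F_1,\dots,F_s]\subset R$ that contains $\alpha^*\cO(M)$ and $\beta^*\cO(M)$ and satisfies $R'[\tilde h_i^{-1}]=\cO(H_i)$ for all $i$.

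The derivations $\delta_a=\{\beta^*f_a,\cdot\}$ preserve $R$. Restriction to the units gives a homomorphism $\epsilon:R\to\bigcap\cO(U_i)=\cO(M)$. Hence
\[\Phi=\epsilon\circ\exp\Big(\sum_a p_a\delta_a\Big):R\longrightarrow\cO(M)[[p_1,\dots,p_N]]\]
is a ring homomorphism. Make the substitution
\[F_j\longmapsto\epsilon(F_j)+\sum_a p_a\,\epsilon(\delta_aF_j)+\sum_{a,b}p_ap_bY_{jab}\]
in the relations of $R'$. This gives polynomial equations over $\cO(M\times\CC^N)$ for the unknowns $Y_{jab}$, and $\Phi$ provides a formal solution at $(x,0)$. By Artin's theorem there are a connected affine \'etale neighborhood $W$ of $(x,0)$ and a homomorphism $R'\to\cO(W)$ congruent to $\Phi$ modulo $(p_1,\dots,p_N)^2$.

This homomorphism defines morphisms $\alpha,\beta:W\to M$ and $\phi_i:\{\tilde h_i\ne0\}\to H_i$. The $\phi_i$ all represent the same rational map $\phi:W\dashrightarrow\Gamma$. On $O=\{p=0\}\subset W$, both $\alpha$ and $\beta$ equal the \'etale projection to $M$, so they are smooth near $O$. At points of $O$ over $U_i$, the map $\phi_i$ restricts on $O$ to the unit map and sends $\partial/\partial p_a$ to $X_{\beta^*f_a}$. So $\phi_i$ is \'etale at those points.

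Let $\Delta\subset W$ be the set where the rational form $\phi^*\omega$ has a pole or is degenerate. As $W$ is smooth, $\Delta$ is the support of a Cartier divisor, so each component of $\Delta\cap O$ has codimension at most one in $O$. But we have just shown that $\Delta\cap O$ lies over $M\setminus\bigcup U_i$. Hence $\Delta\cap O$ is empty, and a Zariski neighborhood of $O$ is a patch containing a point with source $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Put $G=\hG^0$. Let $W$ be a patch and let $O\subset W$ be the preimage of the units. The morphism $W\,{}_\alpha\!\times_\alpha O\to O$ is smooth and has the diagonal as a section. The components of its fibers that meet this section form a Zariski open set \cite[15.6.5]{EGA}. Taking images in $\hG$, we find that $G$ contains a Zariski open neighborhood of the units.

Let $V$ be any such neighborhood, and let $g\in G$ have source $x$ and target $y$. The sets $V\cap G_x$ and $(V\cap G_y)g$ are nonempty and Zariski open in the connected manifold $G_x$, so they meet. Thus $G=V^{-1}V$. Since the map $(v,v')\mapsto v^{-1}v'$ is smooth, $G$ is Zariski open in $\hG$. If $M$ is of finite type or second countable, then $V$ can be chosen inside finitely or countably many patches, and (3) follows.

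An adapted groupoid $H\rra U$ is a patch of degree one. By Lemmas~\ref{lem:injective} and~\ref{lem:rigid} it is an open subgroupoid of $\hG|_U$, so $H^0=(\hG|_U)^0$. The source fibers of $G|_U$ are connected, being Zariski open in those of $G$. Hence $H^0=G|_U$.
\end{proof}

\begin{remark}\label{rem:canonical}
The groupoid $G$ depends only on $M$ and on the birational class of $\Gamma$. An automorphism of $M$, together with a lift to $\Gamma$ over a dense open set, permutes the patches and so acts on $G$. The same is true of a complex conjugation.
\end{remark}

\section{Algebraic groupoids of log-canonical Poisson structures}
\label{sec:local}

Fix integers $m\ge n\ge1$ and positive integers $d_k,r_k$ for $1\le k\le m$, with $d_k=r_k=1$ for $k>n$. Let $S=\prod_k\CC^{r_k-1}$ be the space of coefficients $z$ of the polynomials
\[Z_k(u)=1+z_{k,1}u+\cdots+z_{k,r_k-1}u^{r_k-1}+u^{r_k}.\]
Let $\Omega$ be a skew-symmetric $m\times m$ matrix, and write $\Omega(b,b')=b^T\Omega b'$. We equip $T=\CC_\times^m\times S$ with the bracket $\{x_i,x_j\}=\Omega_{ij}x_ix_j$, for which the $z_{k,j}$ are Casimirs.

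Write a covector on $T$ as $\sum\xi_i\,d\log x_i+\sum a_{k,j}\,dz_{k,j}$. By \cite[Sections 3 and 4.2]{LR}, or by a direct check, the cotangent bundle of $T$ is a symplectic groupoid $\cG_\Omega\rra T$. Its source is the projection, its multiplication adds the coordinates $(\xi,a)$, and
\begin{equation}\label{eq:G}
\beta^*x^b=x^be^{\Omega(\xi,b)},\qquad\beta^*z=z,\qquad
\omega=\sum d\log x_i\wedge d\xi_i+\sum dz_{k,j}\wedge da_{k,j}+\frac12\sum_{i,j}\Omega_{ij}\,d\xi_i\wedge d\xi_j.
\end{equation}
The last sum does not affect the top exterior power of $\omega$.

In the rest of this section $\Omega$ is rational, and we fix a basis $c_1,\dots,c_m$ of $\QQ^m$ such that
\begin{equation}\label{eq:frame}
d_kc_k\in\ZZ^m\qquad\text{and}\qquad\Omega(c_k,\ZZ^m)\subset\ZZ\qquad\text{for all }k.
\end{equation}
Let $A_k\to S$ be the bundle of algebras $\CC[u]/(Z_k)$, with trace $\Tr$ and norm $\Nm$. Let $J_k\subset A_k$ be its group of units, familiar as the centralizer of the companion matrix of $Z_k$. Then $J=J_1\times_S\cdots\times_SJ_m$ is a smooth commutative affine group scheme over $S$ with connected fibers. It acts on $T$ by
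\[g^*x^b=x^b\prod_k\Nm(g_k)^{\Omega(c_k,b)}.\]
From now on $\Gamma=J\times_ST\rra T$ denotes the action groupoid.

Where $Z_k$ has simple roots, each root $\rho$ is locally a function on $S$ and gives a closed $1$-form
\[\ell_{k,\rho}=c_k\cdot d\log x-d_k^{-1}\,d\log\rho.\]
For $\eta\in\bigoplus A_k$ we put $\lambda(\eta)=\sum_{k,\rho}\eta_k(\rho)\,\ell_{k,\rho}$.

\begin{proposition}\label{prop:Gamma}
The map $\lambda$ extends to an isomorphism of vector bundles $(\bigoplus A_k)\times_ST\to\cG_\Omega$. The map $\exp\circ\lambda^{-1}:\cG_\Omega\to\Gamma$ is a surjective morphism of groupoids and a local biholomorphism. The form $\omega$ descends along it and makes $\Gamma$ a source-connected affine symplectic groupoid.
\end{proposition}
\begin{proof}
Let $P_j$ be the $j$-th power sum of the roots of $Z_k$. The product of these roots is constant, so on the basis $1,u,\dots,u^{r_k-1}$ of $A_k$ we have
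\[\lambda(1)=r_kc_k\cdot d\log x,\qquad\lambda(u^j)=P_j\,c_k\cdot d\log x-\frac{dP_j}{jd_k}.\]
By Newton's identities, $P_1,\dots,P_{r_k-1}$ are global coordinates on the factor $\CC^{r_k-1}$ of $S$. This proves the first assertion.

The exponential map of a finite-dimensional commutative $\CC$-algebra is a covering homomorphism onto its units. The covector $\lambda(\eta)$ has $\xi=\sum\Tr(\eta_k)c_k$, and $\Nm(e^{\eta_k})=e^{\Tr\eta_k}$, so the targets agree. This proves the second assertion.

Where the roots are simple, the tautological $1$-form is $\sum\eta_k(\rho)\ell_{k,\rho}$. So $\omega$ is the pullback of
\[\sum_{k,\rho}\ell_{k,\rho}\wedge d\log g_k(\rho)+\frac12\sum_{j,k}\Omega(c_j,c_k)\,d\log\Nm g_j\wedge d\log\Nm g_k.\]
This expression is symmetric in the roots, hence a rational form on $\Gamma$. It is regular, symplectic and multiplicative because its pullback is, and for the same reason $\alpha$ is Poisson.
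\end{proof}

\begin{definition}
A \emph{toric chart} is a partial compactification $L=\CC^s\times\CC_\times^{m-s}\times S$ of $T$, where $0\le s\le m$, whose coordinates are the monomials given by some basis of $\ZZ^m$.
\end{definition}

The blow-up construction of \cite{GL14,LR} applies to $\Gamma$ as follows.

\begin{proposition}\label{prop:blowup}
For every toric chart $L$ there is an affine symplectic groupoid $H_L\rra L$ with $H_L|_T=\Gamma$.
\end{proposition}
\begin{proof}
After a change of basis, the coordinates of $L$ are $x_1,\dots,x_m$. Put $q=d_1\cdots d_m$. By \eqref{eq:frame}, the function $\chi_i=e^{q\xi_i}$ is a monomial in the norms $\Nm g_k$, so it is an algebraic character of $J$. The map $(\chi_1,\dots,\chi_m):J\to\CC_\times^m\times S$ is smooth. Hence
\[H_L=\{(g,x,v)\in(J\times_SL)\times\CC^s:\ \chi_i(g)=1+x_iv_i\text{ for }i\le s\}\]
is affine and smooth over $L$, and it contains $\Gamma$ as a dense open subset.

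The ratio $\beta^*x_i/x_i$ is also a character $\psi_i$ of $J$. The product of $(g',gx,v')$ and $(g,x,v)$ has $v$-coordinates $v_i+\chi_i(g)\psi_i(g)v_i'$. The inverse of $(g,x,v)$ has $v$-coordinates $-v_i/(\chi_i(g)\psi_i(g))$, and the units have $v=0$. So the groupoid structure extends to $H_L$.

The functions $x,z,a,v_1,\dots,v_s,\xi_{s+1},\dots,\xi_m$ are local coordinates on $H_L$. For $i\le s$ we have
\[d\xi_i=\frac{d(x_iv_i)}{q\chi_i},\qquad d\log x_i\wedge d\xi_i=\frac{dx_i\wedge dv_i}{q\chi_i}.\]
By \eqref{eq:G}, $\omega$ is regular and nondegenerate on $H_L$. The remaining axioms hold by density.
\end{proof}

Let $\Lambda=\bigoplus_{k\le n}\ZZ\,r_kc_k$. Take $k\le n$ and $c\in c_k+\Lambda$ with $d_kc\in\ZZ^m$, and put $y=x^{d_kc}$. The formula
\[\varphi_{k,c}^*\,x^b=x^b\,Z_k(y)^{\Omega(c,b)}\]
defines an automorphism $\varphi_{k,c}$ of the open set $U=\{Z_k(y)\ne0\}\subset T$, which fixes $y$ and $z$.

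\begin{proposition}\label{prop:bisection}
Write $c=c_k+\sum_jn_jr_jc_j$, where $n_j\in\ZZ$ and $n_j=0$ for $j>n$. The section $\sigma:U\to\Gamma$ with components
\begin{equation}\label{eq:sigma}
\sigma_k=(1-y/u)\,Z_k(y)^{n_k},\qquad\sigma_j=Z_k(y)^{n_j}\quad(j\ne k)
\end{equation}
is a Lagrangian bisection with $\beta\sigma=\varphi_{k,c}$. Conjugation by $\sigma$ is an algebraic symplectic automorphism of the groupoid $\Gamma|_U$ that covers $\varphi_{k,c}$ and fixes $g_{n+1},\dots,g_m$.
\end{proposition}
\begin{proof}
Since $Z_k(0)=1$, the element $u\in A_k$ is invertible and $\Nm(1-y/u)=\prod_\rho(1-y/\rho)=Z_k(y)$. So $\sigma$ takes values in $J$. Where the roots are simple, a local lift of $\sigma$ to $\cG_\Omega$ is the $1$-form
\[\lambda(\log\sigma)=\frac1{d_k}\sum_{Z_k(\rho)=0}\log(1-y/\rho)\,d\log(y/\rho).\]
It has $\xi=c\log Z_k(y)$, which gives $\beta\sigma=\varphi_{k,c}$. It is closed, so it pulls the first two sums of $\omega$ in \eqref{eq:G} back to a total of zero. It pulls the third sum back to zero because $\xi$ moves along a line. Thus $\sigma^*\omega=0$. By multiplicativity, the conjugation $g\mapsto\sigma(\beta(g))\,g\,\sigma(\alpha(g))^{-1}$ preserves $\omega$.
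\end{proof}

\begin{remark}
Up to sign, the closed form in this proof is the differential of the dilogarithm Hamiltonian used in \cite{FG09b,LR}. The transcendental mutation formulas of \cite{LR} correspond to taking a local logarithm of the conjugation by $\sigma$.
\end{remark}

\section{Integration of cluster varieties}
\label{sec:global}

Let $\tilde B$ be an $m\times n$ integer matrix with upper $n\times n$ block $B$. Let $D=\diag(d_1,\dots,d_n)$ make $DB$ skew-symmetric, and put $\bfr=(r_1,\dots,r_n)$. We treat the two types together.
\begin{itemize}
\item In type $\cX$ we take $m=n$, $\Omega=DB$ and $c_k=e_k/d_k$, where $e_k$ is the standard basis.
\item In type $\cA$, the matrix $\Omega$ is any skew-symmetric complex solution of $\tilde B^T\Omega=[D\ 0]$. For $k\le n$ we let $d_kc_k$ be the $k$-th column of $\tilde B$, so that $\Omega(c_k,b)=b_k$. If $\Omega$ is rational, we complete $c_1,\dots,c_n$ to a basis by sufficiently divisible integer vectors.
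\end{itemize}
Thus \eqref{eq:frame} holds whenever $\Omega$ is rational. In both types we put $y_k=x^{d_kc_k}$.

\subsection{Cluster charts and their models}

The cluster varieties $\cX_\bfr$ and $\cA_\bfr$ are glued along mutations from charts $T_t$. These are indexed by the vertices of the $n$-regular labeled tree $\TT_n$, and $T_{t_0}=T$. Ordinary cluster varieties are the case $r_1=\dots=r_n=1$.

We use the decomposition of mutations from \cite{FG09b} and \cite[Section 4.1]{LR}. Let $Z_k^+=Z_k$ and $Z_k^-(u)=u^{r_k}Z_k(1/u)$. For either sign $\varepsilon$, the mutation in direction $k$ equals $\tau\circ\varphi$, where
\[\varphi^*x^b=x^b\,Z_k^\varepsilon(y_k^\varepsilon)^{-\Omega(c_k,b)}.\]
The map $\tau$ is a Poisson isomorphism onto the new chart. It is monomial on the torus, replaces $Z_k$ by $Z_k^-$, and satisfies
\begin{equation}\label{eq:tau}
\tau^*y_k'=y_k^{-1},\qquad\tau^*y_j'=y_j\,y_k^{[\varepsilon r_kB_{kj}]_+}\quad(j\ne k).
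\end{equation}
As in \cite{GHK15}, we use the maps $\tau$ to identify all charts with a single one.

\begin{lemma}\label{lem:charts}
The charts $T_t$ can be identified with $T$, by maps that are monomial on the torus, so that the following holds. There are vectors $c_{k;t}\in c_k+\Lambda$, for $k\le n$, such that the mutation of $T_t$ in direction $k$ is $\varphi_{k,c_{k;t}}^{\pm1}$. For each $t$, the vectors $r_kc_{k;t}$ form a basis of $\Lambda$.
\end{lemma}
\begin{proof}
Let $\varepsilon_{k;t}$ be $+1$ or $-1$ according as the path from $t_0$ to $t$ has an even or odd number of edges labeled $k$. Use this sign to decompose the mutation of $T_t$ in direction $k$, and identify the charts by the resulting maps $\tau$. Then $Z_{k;t}^{\varepsilon_{k;t}}=Z_k$. Define $c_{k;t}$ by $y_{k;t}^{\varepsilon_{k;t}}=x^{d_kc_{k;t}}$. The mutation becomes $\varphi_{k,c_{k;t}}^{-\varepsilon_{k;t}}$.

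Let $t'$ be the neighbor of $t$ in direction $k$. From \eqref{eq:tau} and $d_kB_{kj;t}=-d_jB_{jk;t}$ we get
\[c_{k;t'}=c_{k;t},\qquad c_{j;t'}=c_{j;t}\pm[-\varepsilon_{k;t}B_{jk;t}]_+\,r_kc_{k;t}\quad(j\neq k).\]
Both claims about $\Lambda$ follow by induction.
\end{proof}

\begin{definition}
A \emph{model} of $\cX_\bfr$ or $\cA_\bfr$ is a smooth irreducible scheme $M$ with the same function field and the following property. Every prime divisor of $M$ meets an open set that is identified, through the function field, with an open subset of a toric chart $L\supset T_t$ for some $t$.
\end{definition}

The Poisson bivector is regular on every toric chart. It is therefore regular on a model outside codimension two, and hence everywhere.

The cluster varieties are models of themselves. So are the completions obtained by letting coordinates vanish in each chart, as in \cite{LR} and \cite{FG16}. So is any smooth variety that is isomorphic to a model outside codimension two. In particular we have the following standard examples. In type $\cA$, choose any set of frozen variables, and let $\overline T_t\supset T_t$ be the toric chart on which they may vanish. The corresponding \emph{upper cluster algebra} is $\cU=\bigcap_t\cO(\overline T_t)$.

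\begin{lemma}\label{lem:upper}
If $\cU$ is finitely generated, then the smooth locus of $\Spec\cU$ is a model of $\cA_\bfr$.
\end{lemma}
\begin{proof}
No frozen variable divides the right side of an exchange relation, so the order of vanishing along a frozen variable is the same in all charts. With the Laurent phenomenon \cite{FZ02,CS14}, this shows that every cluster variable lies in $\cU$. Inverting the mutable variables at $t$ then gives $\cO(\overline T_t)$. Thus each $\overline T_t$ is open in the normal affine variety $\Spec\cU$.

Suppose that a height one prime $\mathfrak p$ defines a divisor that misses every $\overline T_t$. By normality there is a rational function $f\notin\cU$ with $f\mathfrak p\subset\cU$. It is regular away from that divisor, hence on every $\overline T_t$. So $f\in\cU$, a contradiction.
\end{proof}

\subsection{The global groupoids}

\begin{theorem}\label{thm:main}
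Let $M$ be a model of $\cX_\bfr$, or a model of $\cA_\bfr$ with $\Omega$ rational. Then $M$ is integrated by a source-connected algebraic symplectic groupoid $G\rra M$, which is of finite type if $M$ is. If $U$ is open both in $M$ and in a toric chart $L\supset T_t$, then $G|_U\cong H_L^0|_U$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:charts}, the birational map $T_{t_0}\dashrightarrow T_t$ is a composite of maps $\varphi_{k,c}^{\pm1}$. By Proposition~\ref{prop:bisection} it lifts, over a dense open set, to an isomorphism between the copies of $\Gamma$ over the two charts. Hence the groupoids $H_L|_U$ of Proposition~\ref{prop:blowup} are adapted to the initial copy of $\Gamma$, restricted to an affine open set shared by $T_{t_0}$ and $M$. They are affine when $U$ is affine. By the definition of a model, Theorem~\ref{thm:extension} applies.
\end{proof}

For $j>n$ we have $J_j=\CC_\times\times S$, so $g_j$ is a function on $\Gamma$.

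\begin{lemma}\label{lem:characters}
The functions $g_{n+1},\dots,g_m$ extend to a morphism of groupoids $G\to\CC_\times^{m-n}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:bisection}, $g_j$ is the same function in every chart, so it is regular and invertible on every $H_L|_U$. The support of its divisor in $G$ thus meets the units in codimension at least two, and hence not at all. Let $V$ be the complement of this support. By Theorem~\ref{thm:extension}(2), the smooth map $V\,{}_\beta\!\times_\beta V\to G$, $(v,v')\mapsto v^{-1}v'$, is onto. It pulls $g_j$ back to the invertible function $g_j(v')/g_j(v)$. So $g_j$ is regular and invertible on $G$, and it is multiplicative by density.
\end{proof}

We obtain a holomorphic symplectic groupoid that covers $G$:
\[\tG=\{(g,\eta_{n+1},\dots,\eta_m)\in G\times\CC^{m-n}:\ g_j=e^{\eta_j}\text{ for }j>n\}.\]
For irrational $\Omega$ the symplectic leaves need not be algebraic. We treat this case by twisting $\tG$ with a constant bivector on a torus of symmetries, a familiar device; compare \cite{Xu93}.

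\begin{theorem}\label{thm:complex}
For every complex $\Omega$ compatible with $\tilde B$, every model $M$ of $\cA_\bfr$ is integrated by a holomorphic symplectic groupoid. In either type, if $\Omega$ is real and $M$ is defined over $\RR$ compatibly with the cluster coordinates, then $M(\RR)$ is integrated by a real symplectic groupoid.
\end{theorem}
\begin{proof}
The compatibility condition is a rational linear system, so it has a rational skew-symmetric solution $\Omega_0$. Then $\Theta=\Omega-\Omega_0$ satisfies $\Theta(c_k,\cdot)=0$ for $k\le n$. Let $K\subset\CC_\times^m$ be the identity component of $\{y_1=\dots=y_n=1\}$. It acts by translation on all toric charts, and it commutes with all the maps $\varphi_{k,c}$.

We first arrange that $K$ acts on $M$. The vector fields of this action are regular on $M$ outside codimension two, hence everywhere. For an affine open $U\subset M$, their local flows show that the rational action $K\times U\dashrightarrow U$ is holomorphic, and thus regular, near $\{1\}\times U$. Glue all $K$-translates of all such $U$ along their largest common open subsets, as in \cite[Proposition 2.4]{GHK15}. This gives a model $M'$ with a regular action of $K$ and a local isomorphism $M\to M'$. A symplectic groupoid over $M'$ pulls back to one over $M$, so we may replace $M$ by $M'$.

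Construct $G$ and $\tG$ for $\Omega_0$. The torus $K$ acts on $\Gamma=J\times_ST$ through $T$. By Remark~\ref{rem:canonical} it acts on $G$ and $\tG$ by symplectic groupoid automorphisms, fixing the $g_j$ and $\eta_j$ for $j>n$. On $\Gamma$ this action is generated by the Hamiltonian vector fields of $\log g_j$, $j>n$. These fields are regular on $G$ by Lemma~\ref{lem:characters}, and their local flows agree with the action by Lemma~\ref{lem:rigid}(1). So the action is holomorphic.

Put $\zeta=\sum_{j>n}\eta_jc_j$. Let $\kappa:\tG\to K$ be the $K$-invariant morphism of groupoids with coordinates $e^{\Theta(\zeta,e_i)}$. Keep the manifold $\tG$, its source and its units, and define
\begin{equation}\label{eq:twist}
\beta'(g)=\kappa(g)\cdot\beta(g),\qquad g*h=\big(\kappa(h)^{-1}\cdot g\big)\,h,\qquad\omega'=\omega+\frac12\sum_{i,j}\Theta_{ij}\,d\zeta_i\wedge d\zeta_j.
\end{equation}
This is a groupoid, in which the inverse of $g$ is $\kappa(g)\cdot g^{-1}$. Over a dense open subset of $T$ we have $\Theta(\zeta,\cdot)=\Theta(\xi,\cdot)$. So there, by \eqref{eq:G}, the new structure is a quotient of the symplectic groupoid $\cG_\Omega$. By density, $\omega'$ is multiplicative, has the same top exterior power as $\omega$, and makes $\alpha$ Poisson for the bracket defined by $\Omega$.

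In the real case, complex conjugation acts on all the objects above by Remark~\ref{rem:canonical}, and it takes the symplectic form to its conjugate. Its fixed locus is a real symplectic groupoid over $M(\RR)$.
\end{proof}

\section{Topology of the groupoids}
\label{sec:topology}

\subsection{The source-simply-connected groupoid}

A zero row of $B$ contributes to $\cX_\bfr$ only a direct factor with zero bracket, so little is lost by excluding it.

\begin{theorem}\label{thm:ssc}
\begin{enumerate}
\item If $B$ has no zero row, then the algebraic groupoid $G\rra\cX_\bfr$ is source-simply-connected.
\item The groupoid $\tG\rra\cA_\bfr$, twisted by \eqref{eq:twist} if $\Omega$ is irrational, is source-simply-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
The torus $K$ acts on $\cA_\bfr$, and the twist does not change the source fibers. So we may assume that $\Omega$ is rational. It suffices to show, in both types, that $(g_{n+1},\dots,g_m):G_x\to\CC_\times^{m-n}$ induces an isomorphism of fundamental groups for every $x$.

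Let $x\in T_t$ lie over $z\in S$. The group $J_z=\Gamma_x$ is a dense Zariski open subset of $G_x$, so $\pi_1(J_z)\to\pi_1(G_x)$ is onto. Call its kernel $\cN$. By right translation, $\cN$ is unchanged if $x$ moves in its $J_z$-orbit. The free abelian group $\pi_1(J_z)$ has a basis $\gamma_{k,\rho}$ dual to the winding numbers of the functions $g_k(\rho)$. Here $\rho$ runs over the \emph{distinct} roots of $Z_k$. Put $\gamma_k=\sum_\rho\gamma_{k,\rho}$.

Fix $k\le n$, write $c_{k;t}=c_k+\sum_{j\le n}n_{kj}r_jc_j$, and put $y=x^{d_kc_{k;t}}$. We have $\Omega(c_{k;t},\cdot)\ne0$. In type $\cA$ this follows from compatibility, and in type $\cX$ it holds because mutation creates no zero rows. Hence $\beta^*y/\alpha^*y$ is a nontrivial character of $J_z$, and so a submersion onto $\CC_\times$. Moving $x$ in its orbit, we may assume that $Z_k(y)\ne0$ at $x$.

Then $x$ also lies in the neighboring chart $T_{t'}$ in direction $k$, which provides a second copy $J_z'\subset G_x$ of $J_z$. The two copies are related by conjugation with $\sigma^{\pm1}$. As $\sigma$ depends only on $y$ and $z$, their coordinates $g$ and $g'$ satisfy
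\[g=g'\cdot\big(\sigma(\beta^*y)/\sigma(\alpha^*y)\big)^{\pm1}\qquad\text{where }Z_k(\beta^*y)\ne0.\]
Let $\rho$ be a root of $Z_k$ of multiplicity $\mu$. Choose a small disc in $J_z'$ on which $\beta^*y-\rho$ is a coordinate vanishing at the center. Its boundary lies in $J_z$ and is contractible in $G_x$. Reading off its winding numbers from \eqref{eq:sigma} gives
\begin{equation}\label{eq:meridian}
\gamma_{k,\rho}+\mu\sum_{j\le n}n_{kj}\gamma_j\in\cN.
\end{equation}
Summing over $\rho$, we get $\gamma_k+r_k\sum_jn_{kj}\gamma_j\in\cN$. The matrix $(\delta_{kj}+r_kn_{kj})$ expresses the vectors $r_kc_{k;t}$ in the basis $r_jc_j$ of $\Lambda$, so it is invertible over $\ZZ$ by Lemma~\ref{lem:charts}. Thus $\gamma_1,\dots,\gamma_n\in\cN$, and by \eqref{eq:meridian} every $\gamma_{k,\rho}$ with $k\le n$ lies in $\cN$. The abelian group $\pi_1(G_x)$ is therefore generated by $\gamma_{n+1},\dots,\gamma_m$, which map to a basis of $\pi_1(\CC_\times^{m-n})$.
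\end{proof}

\begin{remark}\label{rem:monodromy}
In the situation of Theorem~\ref{thm:ssc}, the restriction of the source-simply-connected groupoid to $T$ is a proper quotient of $\cG_\Omega$. Where the roots are simple, it is the quotient by the lattice spanned by the forms
\[\frac{2\pi\ii}{d_k}\,d\log(y_k/\rho),\qquad k\le n,\quad Z_k(\rho)=0.\]
These forms are the monodromy of $\lambda(\log\sigma)$. So over $\CC$, the source-simply-connected charts of \cite{LR} have to be divided by this lattice before they can be glued.
\end{remark}

\subsection{The Hausdorff property}

If $M$ is Hausdorff, then the source fibers of $G$ are Hausdorff. Indeed, if a sequence $g_i\in G_x$ converges to both $g$ and $h$, then $\beta(g)=\beta(h)$ and the constant sequence $g_i^{-1}g_i=\mathtt{1}_x$ converges to $g^{-1}h$. For the whole arrow space the question is more delicate; see \cite{GL14,dHL} for other settings.

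\begin{proposition}\label{prop:hausdorff}
In Theorem~\ref{thm:main}, suppose that every symplectic leaf of $M$ meets an open set $U$ shared with a toric chart. Then distinct arrows of $G$ with the same source and target have disjoint neighborhoods. In particular, $G$ and $\tG$ are Hausdorff if $M$ is.
\end{proposition}
\begin{proof}
Let $g$ and $h$ have the same source $x$ and the same target, and let a sequence $g_i$ converge to both. Choose an arrow $k$ to $x$ from a point of such a set $U$. Choose $k_i\to k$ with $\beta(k_i)=\alpha(g_i)$. Replacing $g,h,g_i$ by $gk,hk,g_ik_i$, we may assume that $x\in U$. Now $g_i^{-1}g_i$ converges to both $\mathtt{1}_x$ and $g^{-1}h$ in the Hausdorff open subset $G|_U\subset H_L$. Hence $g=h$.
\end{proof}

This applies to $\cA_\bfr$, to $\cX_\bfr$, and to all of their completions that are glued from toric charts. It also applies to the smooth locus of $\Spec\cU$ when $\cU$ is an ordinary finitely generated upper cluster algebra with all frozen variables inverted. Indeed, after scaling $\Omega$ to be integral, \cite[Theorem A]{MNTY} says that this locus is a single $K$-orbit of symplectic leaves, so every leaf meets $T_{t_0}$.

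When frozen variables are allowed to vanish, there may be no Hausdorff integration of any kind. Take $n=3$, $m=6$, $\bfr=(1,1,1)$ and $D=\diag(1,2,2)$, and define $\tilde B$ by
\[y_1=x_4/x_5,\qquad y_2=x_4,\qquad y_3=x_5x_6.\]
The exchange relations are
\[x_1x_1'=x_4+x_5,\qquad x_2x_2'=1+x_4,\qquad x_3x_3'=1+x_5x_6.\]
Put $E_k=x_k\,\partial/\partial x_k$ in the initial chart. A compatible invertible integer matrix $\Omega$ is defined by requiring that $x_1,x_2,x_3$ Poisson commute and that
\[X_{\log x_4}=2E_2,\qquad X_{\log x_5}=2E_2-E_1,\qquad X_{\log x_6}=E_1-2E_2+2E_3.\]
Let $\cU$ be the upper cluster algebra with no frozen variable inverted.

\begin{theorem}\label{thm:example}
The variety $\Spec\cU$ is the smooth hypersurface
\[M=\{x_3x_3'=1+x_6(1+x_1x_1'-x_2x_2')\}\subset\CC^7.\]
It has an algebraic symplectic groupoid of finite type, but it has no Hausdorff holomorphic symplectic groupoid.
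\end{theorem}
\begin{proof}
The equation comes from eliminating $x_4$ and $x_5$ from the exchange relations. At a singular point we would have $x_3=x_3'=x_5=0$, which contradicts the equation. So $M$ is smooth. The eight charts $\overline T_t$ cover $M$ outside the sets $F_k=\{x_k=x_k'=0\}$, which have codimension two. Hence $\cO(M)=\cU$, and Theorem~\ref{thm:main} applies.

Suppose that $H\rra M$ is a Hausdorff holomorphic symplectic groupoid. A closed $1$-form $\theta$ with complete Hamiltonian vector field generates a one-parameter group of bisections $\exp(s\theta)$ of $H$, which covers the Hamiltonian flow. These bisections take unit values at the zeros of $\theta$. The flow of $E_k$ multiplies $(x_k,x_k')$ by $(e^s,e^{-s})$. So over $\{x_6\ne0\}$ we have the bisection
\[\sigma=\exp(\pi\ii\,d\log x_6),\]
which covers the involution $(x_1,x_1')\mapsto(-x_1,-x_1')$.

The open set $M^\times=\{x_4x_5x_6\ne0\}$ is connected. It is symplectic, because the cluster tori are symplectic and cover it outside codimension two. On $M^\times$ the forms $\theta_k=d_k^{-1}d\log y_k$ have Hamiltonian vector fields $E_k$, and they generate commuting bisections because the $y_k$ Poisson commute. By the exchange relations, $\theta_k$ vanishes at every point of the nonempty set $F_k\cap M^\times$.

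The bisection $\exp(2\pi\ii\,\theta_k)$ covers the identity. The set where it takes unit values is nonempty, by the previous paragraph. It is open because $(\alpha,\beta)$ is a local biholomorphism over $M^\times$, and it is closed because $H$ is Hausdorff. So this bisection is trivial. Since $d\log x_6=\theta_1-2\theta_2+2\theta_3$, we get $\sigma=\exp(\pi\ii\,\theta_1)$ on $M^\times$. Thus $\sigma$ takes unit values on $F_1\cap M^\times$.

Consider the points $p_s\in M$ given by
\[x_1=x_1'=0,\quad x_2=x_3=x_6=1,\quad x_4=s,\quad x_5=-s,\quad x_2'=1+s,\quad x_3'=1-s.\]
They lie in $F_1\cap M^\times$ for $s\ne0$. Since $H$ is Hausdorff, $\sigma(p_0)$ is a unit as well. So $d\sigma-d\mathtt{1}$ takes values in $\ker d\alpha$ at $p_0$. Applying $d\beta$, we find that $d(\beta\sigma)-\mathrm{id}$ takes values in the tangent space of the symplectic leaf through $p_0$.

The functions $x_1,x_1',x_2,x_3,x_4,x_6$ are local coordinates at $p_0$. We have $\{x_1,x_1'\}=x_5$, and each $\{x_1,x_j\}$ is a multiple of $x_1$. So $X_{x_1}$ vanishes at $p_0$, which means that $dx_1$ annihilates the tangent space of the leaf. It follows that $(\beta\sigma)^*dx_1=dx_1$ at $p_0$. This contradicts $(\beta\sigma)^*x_1=-x_1$.
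\end{proof}

\begin{remark}
In particular, the groupoid in Theorem~\ref{thm:main} cannot in general be taken to be a variety, even over a smooth affine base. The example uses unequal symmetrizers. We do not know whether the smooth locus of $\Spec\cU$ always has a Hausdorff symplectic groupoid when $D$ is scalar and all $r_k$ equal $1$.
\end{remark}

\end{document}
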